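\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathrm{B}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\p}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

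\title[A quantitative two-piece property]{A quantitative two-piece property for free boundary minimal hypersurfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a hyperplane lies at distance $t>0$ from the center of the Euclidean unit ball, then the part of an embedded free boundary minimal hypersurface on the side of the center satisfies a weighted Poincar\'e inequality with constant $2/t$. This holds in every dimension and also for stationary varifolds, for which the constant is optimal up to a factor of two. We deduce a quantitative form of the two-piece property of Lima and Menezes, and extend that property to singular hypersurfaces. We also bound the area of a surface in the $3$-ball by the genus of one of its pieces.
\end{abstract}

\maketitle

\section{Introduction}

Ros \cite{R} showed that a closed embedded minimal surface of $\s^3$ is cut into two connected pieces by every other great sphere. The free boundary version is due to Lima and Menezes \cite{LM1,LM2}: a compact embedded free boundary minimal hypersurface of the unit ball $\ba^{n+1}$ is cut into two connected pieces by every hyperplane through the origin that does not contain it. Naff and Zhu \cite{NZ} later proved that two such hypersurfaces meet in every closed halfball, and obtained both properties in geodesic balls of space forms (see also \cite{Int} for the Euclidean ball).

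These theorems are about smooth hypersurfaces, and they do not measure how well connected the pieces are. In this paper we derive them, in strictly convex balls, from an inequality with a universal constant that needs no regularity. Throughout, $n\geq2$.

\begin{thmA}[The quantitative two-piece property]
Let $v\in\s^n$, $t>0$ and $\ell(x)=\langle x,v\rangle+t$. Let $M$ be a properly embedded minimal hypersurface of $\ba^{n+1}\cap\{\ell>0\}$ with free boundary on $\s^n$. Then every bounded smooth function $\phi$ satisfies
\begin{equation}\label{eq-A}
\int_M\ell^2|\nabla^M\phi|^2\,d\Ha^n\ \geq\ \frac t2\,\inf_{c\in\R}\int_{\p M}\ell\,(\phi-c)^2\,d\Ha^{n-1}.
\end{equation}
The same is true for every $n$-varifold that is stationary with free boundary in $\ba^{n+1}\cap\{\ell>0\}$ (see Definition \ref{def-stat}).
\end{thmA}

Nothing is assumed along the hyperplane $\{\ell=0\}$ or beyond it, and the varifold need not be rectifiable. For hyperplanes through the origin we obtain the following.

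\begin{thmB}
Let $M$ be the support of an $n$-varifold $\V$ that is stationary with free boundary in $\ba^{n+1}$, and let $\beta$ be its boundary measure. Put $x_v=\langle x,v\rangle$, $x_v^+=\max\{x_v,0\}$ and $D=\ba^{n+1}\cap\{x_v=0\}$.
\begin{enumerate}
\item[(i)] Every smooth function $\phi$ satisfies
$$\inf_{c\in\R}\int x_v^+(\phi-c)^2\,d\beta\ \leq\ 8\,\|x_v^+\nabla^M\phi\|_{L^2(\V)}\,\|\nabla^M\phi\|_{L^2(\V)}.$$
\item[(ii)] The closure of $M\cap\{x_v>0\}$ is connected.
\item[(iii)] If $\Ha^{n-1}(D\cap\sing\V)=0$ and $M\not\subset D$, then $M\setminus D$ has exactly two connected components.
\end{enumerate}
\end{thmB}

The theorem of \cite{LM2} is the case $\sing\V=\emptyset$ of (iii), and the intersection property of \cite{NZ} is (ii) for a union of two hypersurfaces. Two equatorial disks whose intersection lies in $D$ show that the hypothesis on the singular set cannot be dropped.

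Theorem A also shows that a surface of large area cannot keep its topology inside a cap smaller than a halfball.

\begin{thmC}
Let $M\subset\ba^3$ be a compact embedded free boundary minimal surface, $v\in\s^2$ and $t>0$. If $M\cap\{\langle x,v\rangle>-t\}$ has genus $\mathfrak g$, then
$$\Ha^2(M)\leq8\pi\left(1+\frac1t\right)^2(\mathfrak g+1).$$
\end{thmC}

We prove Theorems A and B in all geodesic balls of hyperbolic space and in spherical caps of radius less than $\pi/2$; larger caps are not treated here. We also prove the analog of Theorem A in the round sphere (Theorem \ref{thm-sphere}).

Let us relate these results to the conjecture of Fraser and Li \cite{FL} that the first Steklov eigenvalue of a compact embedded free boundary minimal hypersurface of $\ba^{n+1}$ is $\sigma_1=1$. Their estimate $\sigma_1\geq1/2$ is the limit of \eqref{eq-A} as $t\to\infty$, while the two-piece property comes from the limit $t\to0$. The conjecture is equivalent to \eqref{eq-A} with $t$ in place of $t/2$ for these hypersurfaces, and we do not prove it. For varifolds no constant larger than $t$ is possible. See Remarks \ref{rem-sharp} and \ref{rem-FL}.

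Our strategy uses no area minimization. We average the varifold over isometries, which turns it into a smooth, almost divergence-free tensor field on the solid ball. Because the codimension is one, this tensor satisfies the condition of Cordes \cite{C}, and that gives a sign to the interior term in a Reilly formula. This step replaces the usual splitting of the ball along $M$. The weight in the formula is a convex approximation of $\max\{\ell,0\}$, which makes the far side of the hyperplane negligible.

The use of Reilly's formula for such estimates goes back to Choi and Wang \cite{CW} and, in the free boundary case, to \cite{FL}. The weighted formula is due to Qiu and Xia \cite{QX} and Li and Xia \cite{LX}. The work closest to ours in method is that of Fujitani \cite{F1,F2}, who used it to prove weighted Fraser--Li and Choi--Wang estimates for smooth hypersurfaces and positive weights. For smooth $M$ and $t>1$, when the hyperplane misses the ball, \eqref{eq-A} is an estimate of that kind. What we add is the range $t\leq 1$, where only a piece of the hypersurface is present, the singular case, and the consequences above.

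In dimension two and genus zero more is known. Kusner and McGrath \cite{KM} deduced from the two-piece property that the non-flat embedded examples are radial graphs. Recently Chodosh and Gianocca \cite{CG} proved that $\sigma_1=1$ in genus zero, and Parise and Zhu \cite{PZ} did so independently for annuli. The proof in \cite{CG} also represents the relevant quadratic form by a nonnegative divergence-free tensor. As far as we know, the conjecture remains open in positive genus and in higher dimensions.

\section{Preliminary}

\subsection{Free boundary minimal hypersurfaces and varifolds}

Let $(N^{n+1},g)$ be the simply connected space form of curvature $\kappa\in\{-1,0,1\}$, and let $\sn r$ denote $\sinh r$, $r$ or $\sin r$ accordingly. Let $B\subset N$ be a closed geodesic ball of radius $R$, with $R<\pi/2$ if $\kappa=1$. We use polar coordinates $(r,\omega)$ about its center and write $\nu=\nabla r$. For $v\in\s^n$ and $t\geq0$ define on $B$
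$$x_v=\sn(r)\langle\omega,v\rangle,\quad w=\sn(R)\sn'(r)>0,\quad y=\frac{x_v}w,\quad \ell_t=x_v+tw,\quad U_t=\{y>-t\}.$$
In the Euclidean unit ball, $w=1$ and $y=x_v=\langle x,v\rangle$.

Put $\D f=\nabla^2f+\kappa fg$. Then $\D w=\D x_v=0$. It follows that for any function $q$ on $B$ the symmetric part of $\nabla(w^2\nabla q)$ is $w\,\D(wq)$, and that
\begin{equation}\label{eq-chain}
\D\big(w\,\eta(q)\big)=\eta'(q)\,\D(wq)+w\,\eta''(q)\,dq\otimes dq
\end{equation}
for any function $\eta$ of one variable. In particular $w^2\nabla y$ is a Killing field.

The sphere of radius $r$ has principal curvatures $h=\sn'r/\sn r>0$. We have $\p_\nu x_v=hx_v$ and $hw-\p_\nu w=\sn R/\sn r$. Hence $\langle w^2\nabla y,\nu\rangle=x_v$ on $\p B$, and $W=w\,\eta(y)$ satisfies
\begin{equation}\label{eq-k}
hW-\p_\nu W=\frac{\sn R}{\sn r}\big(\eta(y)-y\,\eta'(y)\big).
\end{equation}

An $n$-varifold $\V$ in a relatively open set $U\subset B$ is a Radon measure on the pairs $(p,P)$, where $p\in U$ and $P$ is a hyperplane of $T_pN$. We write $\|\V\|$ for its weight measure, and $\nabla^P$, $\diver_P$, $\tr_P$ for the gradient, divergence and trace along $P$. In the introduction $\nabla^P$ was written $\nabla^M$.

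\begin{definition}\label{def-stat}
We call $\V$ {\it stationary with free boundary in $U$} if $\|\V\|(U\cap\p B)=0$ and $\int\diver_PX\,d\V=0$ for every $C^1$ vector field $X$ with compact support in $U$ that is tangent to $\p B$.
\end{definition}

Such a varifold has a {\it boundary measure}: a nonnegative Radon measure $\beta$ on $U\cap\p B$, supported in $\spt\|\V\|$, with
\begin{equation}\label{eq-fv}
\int\diver_PX\,d\V=\int\langle X,\nu\rangle\,d\beta\qquad\text{for all }X\in C^1_c(U).
\end{equation}
Indeed, the left side depends only on $f=\langle X,\nu\rangle|_{\p B}$. If $f\geq0$, extend it to a nonnegative function and take $X=\theta(r)f\nu$, where $\theta$ increases from $0$ to $1$ in a collar of $\p B$. Then $\diver_PX\geq-C\theta$, and shrinking the collar shows that the functional is nonnegative. For a smooth free boundary minimal hypersurface $M$, the measure $\beta$ is $\Ha^{n-1}$ restricted to $\p M$.

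A point of $\spt\|\V\|$ is {\it regular} if near it $\V$ is a constant multiple of a smooth properly embedded hypersurface that meets $\p B$ orthogonally along its boundary (if any). The other points form the closed set $\sing\V$. If $\V$ is stationary with free boundary in all of $B$, the monotonicity formulas in the interior and at the free boundary (see \cite{A,GJ,GLZ}) give a constant $C$ such that
\begin{equation}\label{eq-mono}
\|\V\|(B_s(p))\leq Cs^n\qquad\text{for all }p\in B,\ s>0.
\end{equation}
We use \eqref{eq-mono} only to cut off the singular set in Theorem \ref{thm-two}.

\begin{lemma}\label{lem-mass}
Let $\V$ be stationary with free boundary in $U_t$, $t\geq0$. If $M'$ is a nonempty relatively open and closed subset of $U_t\cap\spt\|\V\|$, then $\beta(M')>0$.
\end{lemma}

\begin{proof}
There is a smooth function on $U_t$ equal to $1$ near $M'$ and to $0$ near the rest of the support. Hence \eqref{eq-fv} holds for the restrictions of $\V$ and $\beta$ to $M'$. The functions $z_i=x_{e_i}/w$, $1\leq i\leq n+1$, are coordinates on $B$. Pick $p\in M'$ and $b\in(-t,y(p))$, and let $q=y-b+a\sum z_i^2$, with $a>0$ so small that $\{q\geq0\}\subset U_t$. By \eqref{eq-chain}, for $X=w^2\nabla(q^+)^3$ the symmetric part of $\nabla X$ is
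$$6w^2\Big(q^+\,dq\otimes dq+a(q^+)^2\sum dz_i\otimes dz_i\Big).$$
This is nonnegative, and positive definite near $p$. Therefore $\int_{M'}\langle X,\nu\rangle\,d\beta>0$.
\end{proof}

\subsection{A Reilly formula and two inequalities}

For a symmetric $2$-tensor $T$ put $T^*=(\tr T)g-T$, and consider the convex cone
$$\K=\{T^*;\ T\geq0\}.$$
Its elements are nonnegative. It contains the orthogonal projection $(e\otimes e)^*$ onto any hyperplane $e^\perp$, $|e|=1$, and it contains $g=(g/n)^*$ in its interior.

The next identity is the formula of \cite{QX,LX}. We include a proof to fix the notation.

\begin{lemma}\label{lem-reilly}
Let $B'\subset B$ be a concentric ball, and let $W$ and $u$ be smooth functions on $B'$. Put $H=W\nabla^2u+dW\otimes du+du\otimes dW$ and $k=hW-\p_\nu W$, and let $\bar\nabla$ be the gradient on $\p B'$. Then
\begin{multline*}
\int_{B'}W\big((\tr H)^2-|H|^2\big)-W^2(\D W)^*(\nabla u,\nabla u)\\
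=\int_{\p B'}kW^2|\bar\nabla u|^2-2W^2\langle\bar\nabla(W\p_\nu u),\bar\nabla u\rangle+nhW^3(\p_\nu u)^2.
\end{multline*}
On the whole sphere $\s^{n+1}$ the same formula holds with right side zero.
\end{lemma}

\begin{proof}
Since $\mathrm{Ric}=n\kappa g$, we have $\diver(\D f)^*=0$ for every $f$. As $H=\D(Wu)-u\,\D W$, this gives $\diver H^*=-(\D W)^*\nabla u$. The symmetric part of $\nabla(W^2\nabla u)$ is $WH$, so for every symmetric tensor field $A$
\begin{equation}\label{eq-divA}
\diver(W^2A\nabla u)=W\langle A,H\rangle+W^2\langle\diver A,\nabla u\rangle.
\end{equation}
For $A=H^*$ this is the integrand on the left of the lemma. The boundary integrand is $W^2H^*(\nu,\nabla u)=W^2\big(\p_\nu u\,\tr_{\p B'}H-H(\nu,\bar\nabla u)\big)$, and
$$W\tr_{\p B'}H=\diver_{\p B'}(W^2\bar\nabla u)+nhW^2\p_\nu u,\qquad H(\nu,e)=e(W\p_\nu u)-k\,e(u)$$
for $e$ tangent to $\p B'$. An integration by parts on $\p B'$ finishes the proof.
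\end{proof}

The codimension enters through the following form of the Cordes condition.

\begin{lemma}\label{lem-cordes}
Let $H$ be a symmetric tensor.
\begin{enumerate}
\item[(i)] If $A\in\K$ and $a=\frac1n\tr A$, then $a\big((\tr H)^2-|H|^2\big)\leq2\langle A,H\rangle\tr H$.
\item[(ii)] If $A-\epsilon g\in\K$ with $\epsilon>0$, then $(\tr H)^2-|H|^2\leq\epsilon^{-2}\langle A,H\rangle^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s=\tr H\geq0$. If $A=T^*$ with $T\geq0$, then $|T|\leq\tr T=a$, so $\langle A,H\rangle\geq a(s-|H|)$. Since $2s(s-|H|)\geq s^2-|H|^2$, this gives (i). In (ii) we may assume $s>|H|$. Then the same bound gives $\langle A-\epsilon g,H\rangle\geq0$, that is, $\langle A,H\rangle\geq\epsilon s$.
\end{proof}

We also need a standard inequality of Hardy type.

\begin{lemma}\label{lem-hardy}
Let $\ell$ be an affine function restricted to a round sphere. Assume that $\Gamma=\{\ell>0\}$ is nonempty and that $0$ is not a critical value of $\ell$. Let $f\geq0$ be a bounded function on $\Gamma$ with positive integral. If $u\in C^1(\overline\Gamma)$ and $\int_\Gamma fu=0$, then
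$$\int_\Gamma u^2\leq C\int_\Gamma\ell^2|\nabla u|^2.$$
The constant depends on $f$ only through an upper bound for $\sup f/\int_\Gamma f$, and it is uniform under small changes of $\ell$ and of the radius.
\end{lemma}

\begin{proof}
Outside a closed cap $\Gamma'\subset\Gamma$, the function $\diver(\ell\nabla\ell)$ has a positive lower bound on $\Gamma$. (If $\Gamma$ is the whole sphere, take $\Gamma'=\Gamma$.) Let $\bar u$ be the mean of $u$ on $\Gamma'$. The identity
$$\int_\Gamma(u-\bar u)^2\diver(\ell\nabla\ell)=-2\int_\Gamma(u-\bar u)\,\ell\,\langle\nabla\ell,\nabla u\rangle$$
and the Poincar\'e inequality on $\Gamma'$ give $\int_\Gamma(u-\bar u)^2\leq C\int_\Gamma\ell^2|\nabla u|^2$. Finally, $\bar u\int_\Gamma f=-\int_\Gamma f(u-\bar u)$ bounds $\bar u$.
\end{proof}

\subsection{Smoothing of stationary varifolds}\label{sec-smooth}

Let $\rho$ be a smooth compactly supported probability measure on a Lie group of isometries. For a tensor-valued measure or distribution $E$ we write $\rho*E=\int\gamma_*E\,d\rho(\gamma)$. If the group acts transitively, then $(\gamma,p)\mapsto(\gamma p,p)$ is a submersion, so $E\mapsto\rho*E$ is an integral operator with smooth kernel. Thus $\rho*E$ is smooth, and the operator turns convergence of distributions into smooth convergence. We apply this to the isometry group acting on $N$, and to the rotation group $SO(n+1)$ of $B$ acting on $\p B$.

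Let $\V$ be stationary with free boundary in $U_{t_0}$, and fix $0<t<t_1<t_2<t_3<t_0$. We restrict $\V$ and $\beta$ to the compact set $\overline{U_{t_3}}$, without changing notation. They are now finite measures and \eqref{eq-fv} holds in $U_{t_3}$. Let $\mathbf P$ be the $\K$-valued measure defined by $\int\langle T,d\mathbf P\rangle=\int\tr_PT\,d\V$.

Fix $\epsilon>0$ and a smooth probability measure $\rho$ on $SO(n+1)$ such that $\gamma^{-1}(\overline{U_{t_1}})\subset U_{t_2}$ for all $\gamma\in\spt\rho$. Define
\begin{equation}\label{eq-Am}
\mathbf A=\rho*\mathbf P+2\epsilon g\,\Ha^{n+1}\ \text{ on }B,\qquad m\,\Ha^n=\rho*\beta+2\epsilon\,\Ha^n\ \text{ on }\p B.
\end{equation}
The function $m$ is smooth and positive. We extend it to be constant along rays.

\begin{proposition}\label{prop-smooth}
Let $B_j$ be concentric balls with radii $R_j<R$, $R_j\to R$, and let $\Gamma_j=\p B_j\cap U_t$. For large $j$ there are smooth symmetric tensor fields $A_j$ on $B_j$ such that:
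\begin{enumerate}
\item[(i)] $A_j-\epsilon g\in\K$ at every point;
\item[(ii)] $A_j\nu$ is parallel to $\nu$ on $\p B_j$, and $A_j\nu=m\nu$ on $\Gamma_j$;
\item[(iii)] $\sup_{B_j\cap U_t}|\diver A_j|\to0$;
\item[(iv)] $\int_{B_j}\langle A_j,T\rangle\to\int\langle T,d\mathbf A\rangle$ for every continuous $T$ that vanishes outside $U_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose smooth probability measures $\rho_j$ on the isometry group of $N$, with supports shrinking to the identity, such that $\gamma^{-1}(B_j\cap\overline{U_{t_2}})\subset U_{t_3}\setminus\p B$ for $\gamma\in\spt\rho_j$. Then $E_j=\rho_j*\mathbf P$ is smooth and $\K$-valued. By \eqref{eq-fv} it is divergence-free on $B_j\cap U_{t_2}$. Since $\|\V\|(\p B)=0$, dominated convergence gives
\begin{equation}\label{eq-weak}
\int_{B_j}\langle E_j,T\rangle\to\int\tr_PT\,d\V\qquad\text{for every continuous }T.
\end{equation}
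So, for every smooth $X$ with compact support in $U_{t_2}$,
$$\int_{\p B_j}\langle E_j\nu,X\rangle=\int_{B_j}\langle E_j,\nabla X\rangle\to\int\langle X,\nu\rangle\,d\beta.$$
Identify vector fields along $\p B_j$ with vector fields along $\p B$ by radial parallel transport. We have shown that $E_j\nu\to\nu\beta$ as distributions on $\p B\cap U_{t_2}$.

Now let $E_j'=\rho*E_j$. This field is smooth, $\K$-valued and divergence-free on $B_j\cap U_{t_1}$. Rotations preserve $\nu$ and each sphere $\p B_j$. Hence $b_j=E_j'\nu-(m-2\epsilon)\nu$ tends to zero in $C^1$ on a fixed neighborhood of $\p B\cap\overline{U_{t_1}}$ in $\p B$. The symmetric tensor
$$b_j\otimes\nu+\nu\otimes b_j-\langle b_j,\nu\rangle\,\nu\otimes\nu$$
maps $\nu$ to $b_j$. Extend it radially and multiply it by a fixed cutoff function. We get fields $F_j$ with $\|F_j\|_{C^1(B_j)}\to0$ and $(E_j'-F_j)\nu=(m-2\epsilon)\nu$ on $\p B_j\cap U_{t_1}$.

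Take a smooth $\xi:B\to[0,1]$ with support in $U_{t_1}$ and $\xi=1$ on $U_t$, and set
$$A_j=\xi(E_j'-F_j)+2\epsilon g.$$
For large $j$ we have $\epsilon g-\xi F_j\in\K$, because $g$ is interior to $\K$. This proves (i). Item (ii) holds by construction, and (iii) holds because $\diver A_j=-\diver F_j$ on $B_j\cap U_t$. Item (iv) follows from \eqref{eq-weak}, since $B_j$ is invariant under rotations.
\end{proof}

\section{The quantitative two-piece property and other results}

We begin with the general form of Theorem A. A bounded smooth function on a properly embedded hypersurface of $U_t$ extends to one on $U_t$, so the smooth case is included.

\begin{theorem}\label{thm-main}
Let $t>0$ and let $\V$ be an $n$-varifold that is stationary with free boundary in $U_t$. Then every bounded $\phi\in C^\infty(U_t)$ satisfies
\begin{equation}\label{eq-main}
\int_{U_t}\ell_t^2\,|\nabla^P\phi|^2\,d\V\ \geq\ \frac t2\,\inf_{c\in\R}\int_{U_t}\ell_t\,(\phi-c)^2\,d\beta.
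\end{equation}
\end{theorem}

\begin{proof}
Call the given parameter $t_0$. The constant $c$ may be restricted to the compact interval $[\inf\phi,\sup\phi]$, and $\ell_t^+$ increases to $\ell_{t_0}^+$ as $t\uparrow t_0$. By Fatou's lemma it is enough to prove \eqref{eq-main} for a sequence $t\uparrow t_0$. So we fix $0<t<t_0$ with $-t\neq\min_By$. Then $0$ is not a critical value of $\ell=\ell_t$ on $\p B$. After changing $\phi$ outside $\overline{U_t}$, we may assume $\phi\in C^\infty(B)$.

Fix $\epsilon$ and $\rho$ as in Section \ref{sec-smooth}, and let $A_j$ be given by Proposition \ref{prop-smooth}. We now choose three parameters $\alpha$, $j$, $\delta$, in this order. Constants denoted by $C$ do not depend on them.

\smallskip
{\it The cutoff.} Let $\alpha>0$ be small. Take a smooth $\chi_0:\R\to[0,1]$ that vanishes near $(-\infty,0]$, equals $1$ on $[\alpha,\infty)$ and satisfies $|s\chi_0'(s)|\leq\alpha$. This is possible because $1/s$ is not integrable at $0$. Then $\chi=\chi_0(\ell)$ satisfies $|\ell\,\nabla\chi|\leq C\alpha$.

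\smallskip
{\it The tensor.} Let $j$ be so large that $A=A_j$ satisfies $|\diver A|^2\leq\alpha$ on $B_j\cap U_t$.

\smallskip
{\it The weight.} For $0<\delta<1$, let $\eta:\R\to(0,\infty)$ be smooth, convex and nondecreasing, with $\eta(s)=s+t+\delta$ for $s\geq-t$. Put $W=w\,\eta(y)$. Then $W=\ell+\delta w$ on $U_t$, and $0<W\leq\delta w$ elsewhere. By \eqref{eq-chain} and \eqref{eq-k},
\begin{equation}\label{eq-W}
(\D W)^*\geq0\ \text{ on }B_j,\qquad k\geq t\ \text{ on }\Gamma_j,\qquad k>0\ \text{ on }\p B_j.
\end{equation}
We take $\delta$ so small that
\begin{equation}\label{eq-small}
W|\diver A|^2\leq C\alpha\quad\text{and}\quad W|\nabla\chi|\leq C\alpha\qquad\text{on all of }B_j.
\end{equation}
For the first bound it suffices that $\delta\sup_{B_j}|\diver A|^2\leq\alpha$. For the second it suffices that $\delta w\leq\ell$ on $\spt\chi$.

\smallskip
Consider the weighted Steklov eigenvalue
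$$\tau=\inf\left\{\int_{B_j}W^2A(\nabla u,\nabla u);\ u\in H^1(B_j),\ \int_{\Gamma_j}\chi Wm\,u=0,\ \int_{\Gamma_j}\chi Wm\,u^2=1\right\}.$$

\begin{claim}\label{claim-tau}
$\tau\geq t/2-C\alpha$.
\end{claim}

We may assume $\tau\leq t/2$. The tensor $W^2A$ is smooth and positive definite on the closed ball $B_j$, so the infimum is attained by a function $u$ that is smooth up to the boundary. Testing with constants shows that the multiplier of the linear constraint is zero. By Proposition \ref{prop-smooth}(ii), the Euler--Lagrange equations are
\begin{equation}\label{eq-EL}
\diver(W^2A\nabla u)=0\ \text{ in }B_j,\qquad W\p_\nu u=\tau\chi u\ \text{ on }\p B_j.
\end{equation}

Let $I=\int_{\Gamma_j}W^2|\bar\nabla u|^2$. The function $f=\chi Wm$ is bounded by $C$, and its integral over $\Gamma_j$ is at least $1/C$. Since $\ell\leq W$, Lemma \ref{lem-hardy} gives $\int_{\Gamma_j}u^2\leq CI$. The normalization of $u$ then gives $1\leq CI$. In particular $I>0$, and since $A\geq\epsilon g$,
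\begin{equation}\label{eq-energy}
\int_{B_j}W^2|\nabla u|^2\leq\frac\tau\epsilon\leq CI.
\end{equation}

We apply Lemma \ref{lem-reilly} on $B_j$. By \eqref{eq-divA} and \eqref{eq-EL} we have $\langle A,H\rangle=-W\langle\diver A,\nabla u\rangle$. Using Lemma \ref{lem-cordes}(ii), \eqref{eq-W}, \eqref{eq-small} and \eqref{eq-energy}, the interior integral is at most
$$\epsilon^{-2}\int_{B_j}W^3|\diver A|^2|\nabla u|^2\leq C\alpha I.$$
Using \eqref{eq-W}, \eqref{eq-EL} and $h>0$, the boundary integral is at least
$$tI-2\tau\int_{\Gamma_j}W^2\big(\chi|\bar\nabla u|^2+u\langle\bar\nabla\chi,\bar\nabla u\rangle\big)\ \geq\ (t-2\tau)I-C\alpha\Big(\int_{\Gamma_j}u^2\Big)^{1/2}I^{1/2}.$$
Hence $(t-2\tau)I\leq C\alpha I$, and the claim follows.

\smallskip
By the definition of $\tau$ and Claim \ref{claim-tau},
$$\int_{B_j}W^2A_j(\nabla\phi,\nabla\phi)\geq\Big(\frac t2-C\alpha\Big)\inf_c\int_{\Gamma_j}\chi Wm\,(\phi-c)^2.$$
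Let $\delta\to0$, so that $W\to\ell^+$ uniformly. Next let $j\to\infty$, using Proposition \ref{prop-smooth}(iv), and then let $\alpha\to0$. We obtain
$$\int\big\langle(\ell^+)^2\,d\phi\otimes d\phi,\,d\mathbf A\big\rangle\geq\frac t2\inf_c\int_{\p B}\ell^+(\phi-c)^2\,m\,d\Ha^n.$$
Finally let $\epsilon\to0$ and let the support of $\rho$ shrink to the identity. The measures in \eqref{eq-Am} converge weakly to $\mathbf P$ and $\beta$, and the integrands are continuous on $B$. This proves \eqref{eq-main}.
\end{proof}

\begin{remark}\label{rem-sharp}
For no $t>0$ can $t/2$ in \eqref{eq-main} be replaced by a number larger than $t$. In $\ba^{n+1}$, let $\V$ be the sum of two distinct equatorial disks $D_1,D_2$ that intersect inside $\{x_v=0\}$ and are exchanged by a reflection fixing $v$. Put $\phi=(-1)^i x_v^+/\ell_t$ on $D_i\cap U_t$. On each upper half-disk we have $\diver(\ell_t^2\nabla\phi)=0$, and $\ell_t\p_\nu\phi=t\phi$ along $\s^n$. Hence
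$$\int_{U_t}\ell_t^2|\nabla^P\phi|^2\,d\V=t\int_{U_t}\ell_t\,\phi^2\,d\beta,\qquad\int_{U_t}\ell_t\,\phi\,d\beta=0.$$
To get smooth test functions, approximate $x_v^+$ by smooth functions of $x_v$ that vanish near $\{x_v\leq0\}$.
\end{remark}

\begin{remark}\label{rem-FL}
Let $M\subset\ba^{n+1}$ be a compact embedded free boundary minimal hypersurface, and let $Q(f)=\int_M|\nabla^Mf|^2-\int_{\p M}f^2$. Then $\sigma_1=1$ if and only if $Q$ has index one. Integration by parts gives
$$Q(\ell_t^+\phi)=\int_M(\ell_t^+)^2|\nabla^M\phi|^2-t\int_{\p M}\ell_t^+\phi^2.$$
If \eqref{eq-A} fails for $\phi$ with $t$ in place of $t/2$, then $Q$ is negative definite on the plane spanned by $\ell_t^+$ and $\ell_t^+\phi$, so $\sigma_1<1$. Conversely, if the improved inequality holds for all $t$, we divide by $t^2$ and let $t\to\infty$ to get $\sigma_1\geq1$.
\end{remark}

We now move the hyperplane to the center. The next result contains Theorem B.

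\begin{theorem}\label{thm-two}
Let $\V$ be stationary with free boundary in $B$. Put $M=\spt\|\V\|$, $M^+=M\cap\{x_v>0\}$ and $D=\{x_v=0\}$.
\begin{enumerate}
\item[(i)] Every $\phi\in C^\infty(B)$ satisfies
$$\inf_c\int x_v^+(\phi-c)^2\,d\beta\leq8\,\|x_v^+\nabla^P\phi\|_{L^2(\V)}\|w\nabla^P\phi\|_{L^2(\V)}.$$
\item[(ii)] If $M^+$ is the disjoint union of two nonempty relatively open sets $M_1$ and $M_2$, then
$$\Ha^{n-1}\big(\overline{M_1}\cap\overline{M_2}\cap\sing\V\big)>0.$$
In particular, $\overline{M^+}$ is always connected.
\item[(iii)] If $\Ha^{n-1}(D\cap\sing\V)=0$ and $M\not\subset D$, then $M\setminus D$ has exactly two connected components.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it (i)} Since $x_v^+\leq\ell_t^+$, Theorem \ref{thm-main} gives
\begin{equation}\label{eq-t}
\inf_c\int x_v^+(\phi-c)^2\,d\beta\leq\frac2t\int(\ell_t^+)^2|\nabla^P\phi|^2\,d\V\qquad\text{for all }t>0.
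\end{equation}
Let $a$ and $b$ be the two norms in (i). As $\ell_t^+\leq x_v^++tw$, the right side is at most $\frac2t(a+tb)^2$. The infimum of this expression over $t>0$ is $8ab$.

\smallskip
{\it (ii)} The compact set $Z=\overline{M_1}\cap\overline{M_2}$ is contained in $D$. By Lemma \ref{lem-mass}, the numbers $\mu_i=\int_{M_i}x_v\,d\beta$ are positive.

\begin{claim}\label{claim-flux}
If $\zeta:B\to[0,1]$ is smooth and equal to $1$ near $Z$, then
$$\frac{\mu_1\mu_2}{\mu_1+\mu_2}\leq64\left(\int\zeta\,x_v^+\,d\beta+\int w^2|\nabla\zeta|\,|\nabla^Py|\,d\V\right).$$
\end{claim}

Choose a smooth $\psi:B\setminus Z\to[0,1]$ equal to $1$ near $\overline{M_1}\setminus Z$ and to $0$ near $\overline{M_2}\setminus Z$. Choose a smooth function $\theta$ with $\theta=0$ on $(-\infty,1]$, $\theta=1$ on $[3,\infty)$ and $0\leq\theta'\leq1$. The function
$$\phi_t=\psi\,\big(1-\zeta+\zeta\,\theta(y/t)\big)$$
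vanishes near $Z$, so it is smooth on $B$. As $t\to0$ it converges boundedly to $1$ on $M_1$ and to $0$ on $M_2$. Hence the left side of \eqref{eq-t} for $\phi_t$ tends to $\mu_1\mu_2/(\mu_1+\mu_2)$.

The function $\psi(1-\zeta)$ is smooth on $B$, and $\nabla\psi=0$ on $M^+$. So at points of $M$ the gradient of $\phi_t$ vanishes if $y>3t$, and in any case
$$|\nabla^P\phi_t|\leq C+t^{-1}\zeta\,\theta'(y/t)\,|\nabla^Py|,$$
with $C$ independent of $t$. Where $y\leq3t$ we have $\ell_t^+\leq4tw$. Therefore the right side of \eqref{eq-t} is at most
$$Ct+\frac{64}t\int\zeta\,\theta'(y/t)\,w^2|\nabla^Py|^2\,d\V.$$
Now use \eqref{eq-fv} with $X=\zeta\,\theta(y/t)\,w^2\nabla y$. Since $w^2\nabla y$ is a Killing field,
$$\frac1t\int\zeta\,\theta'(y/t)\,w^2|\nabla^Py|^2\,d\V=\int\zeta\,\theta(y/t)\,x_v\,d\beta-\int\theta(y/t)\,w^2\langle\nabla^P\zeta,\nabla^Py\rangle\,d\V.$$
Letting $t\to0$ proves the claim.

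\begin{claim}\label{claim-crit}
$\nabla^My=0$ at every regular point $p\in Z$.
\end{claim}

Suppose not. If $p\notin\p B$, then $y$ is one of the coordinates of a chart of $M$ at $p$. If $p\in\p B$, then $\p_\nu y=x_v/w^2=0$ at $p$, so $y$ and $R-r$ are two of the coordinates of a boundary chart. In both cases $p$ has a neighborhood whose intersection with $M^+$ is connected. This contradicts $p\in\overline{M_1}\cap\overline{M_2}$.

\smallskip
Assume now that $\Ha^{n-1}(Z\cap\sing\V)=0$, and let $\epsilon>0$. Cover the compact set $Z\cap\sing\V$ by finitely many open balls $B_{s_i}(p_i)$, $i\geq1$, with $p_i\in Z$, $s_i<\epsilon$ and $\sum s_i^{n-1}<\epsilon$. Take smooth functions $0\leq\zeta_i\leq1$ equal to $1$ on $B_{s_i}(p_i)$, supported in $B_{2s_i}(p_i)$, with $|\nabla\zeta_i|\leq2/s_i$. By \eqref{eq-mono}, $\sum_i\int|\nabla\zeta_i|\,d\V\leq C\epsilon$, with $C$ independent of $\epsilon$.

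The part $Z'$ of $Z$ not covered by these balls is a compact set of regular points. Let $d=\dist(\cdot,Z')$. By Claim \ref{claim-crit}, $|\nabla^My|\leq C'd$ on $M$ near $Z'$. For small $s<\epsilon$ take a smooth $0\leq\zeta_0\leq1$ equal to $1$ on $\{d\leq s\}$ and to $0$ on $\{d\geq3s\}$, with $|\nabla\zeta_0|\leq1/s$. (If $Z'$ is empty, take $\zeta_0=0$.) Then
$$\int|\nabla\zeta_0|\,|\nabla^Py|\,d\V\leq3C'\,\|\V\|(\{0<d\leq3s\}),$$
which is less than $\epsilon$ once $s$ is small enough.

The function $\zeta=1-\prod_{i\geq0}(1-\zeta_i)$ equals $1$ near $Z$ and satisfies $|\nabla\zeta|\leq\sum_{i\geq0}|\nabla\zeta_i|$. Also, $x_v^+\leq C\epsilon$ on its support. So Claim \ref{claim-flux} gives $\mu_1\mu_2/(\mu_1+\mu_2)\leq C\epsilon$, which is false for small $\epsilon$. This proves the first assertion of (ii). A disconnection of $\overline{M^+}$ would give sets $M_1,M_2$ with $Z=\emptyset$, so the second assertion follows.

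\smallskip
{\it (iii)} By (ii) for $v$ and $-v$, each of the sets $M\cap\{\pm x_v>0\}$ is connected or empty, and by hypothesis one of them is nonempty. Taking $X=w^2\nabla y$ in \eqref{eq-fv} gives $\int x_v\,d\beta=0$. Together with Lemma \ref{lem-mass}, this shows that both are nonempty.
\end{proof}

Theorem C follows by inserting in Theorem A the test functions of Hersch \cite{H} and Yang and Yau \cite{YY}, as was done for the whole surface in \cite{CW}.

\begin{proof}[Proof of Theorem C]
The surface $M\cap U_t$ is orientable, since $M$ is properly embedded in the ball. It is also connected: otherwise, by Lemma \ref{lem-mass}, the characteristic function of a component would violate \eqref{eq-A}.

Let $0<s<t$. Choose a compact connected subsurface of $M\cap U_t$ containing $M\cap\overline{U_s}$. Capping off its boundary and extending the metric, we embed it conformally in a closed Riemann surface of genus at most $\mathfrak g$. By the Riemann--Roch theorem this surface has a nonconstant holomorphic map $\Phi$ to $\s^2$ of degree at most $\mathfrak g+1$, and so $\int|\nabla\Phi|^2\leq8\pi(\mathfrak g+1)$.

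Hersch's lemma says that a finite measure without atoms on $\s^2$ can be moved by a conformal automorphism to have center of mass zero. Thus we may assume $\int_{\p M}\ell_s^+\Phi=0$. Apply \eqref{eq-A} with parameter $s$ to the three components of $\Phi$ and add. Since $\ell_s\leq1+s$, we get
$$\frac s2\int_{\p M}\ell_s^+\leq8\pi(1+s)^2(\mathfrak g+1).$$
On the other hand, \eqref{eq-fv} with $X=v+sx$ gives $\int_{\p M}\ell_s=2s\,\Ha^2(M)$. Hence $s^2\Ha^2(M)\leq8\pi(1+s)^2(\mathfrak g+1)$, and we let $s\to t$.
\end{proof}

We close with the setting of Ros. The following result localizes the estimate of Choi and Wang, which is the limit $t\to\infty$, to any geodesic ball larger than a hemisphere.

\begin{theorem}\label{thm-sphere}
Let $v\in\s^{n+1}$, $t>0$ and $\ell=\langle x,v\rangle+t$. Let $\V$ be a stationary $n$-varifold in $U=\s^{n+1}\cap\{\ell>0\}$. Then every bounded $\phi\in C^\infty(U)$ satisfies
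$$\int\ell^2|\nabla^P\phi|^2\,d\V\geq\frac{nt}2\,\inf_c\int\ell\,(\phi-c)^2\,d\|\V\|.$$
\end{theorem}

\begin{proof}
As in Theorem \ref{thm-main}, after decreasing $t$ we may assume that $t\neq1$, that $\phi$ is smooth on $\s^{n+1}$, and that $\V$ is a finite varifold on $\s^{n+1}$ which is stationary near $\overline U$. Let $\rho$ be a smooth probability measure on $SO(n+2)$ supported close to the identity, and let $\epsilon>0$. Then $A=\rho*\mathbf P+\epsilon g$ is smooth on the sphere and divergence-free on $U$. Put $a=\frac1n\tr A$.

With $y=\langle x,v\rangle$, take $\chi=\chi_0(\ell)$ and $W=\eta(y)$ as in the proof of Theorem \ref{thm-main}, with $\delta\leq\alpha$ so small that $W|\nabla\chi|\leq C\alpha$. Here $C$ is independent of $\alpha$ and $\delta$. We have $\D W=\eta''\,dy\otimes dy+(\eta-y\eta')g$. So $(\D W)^*$ is nonnegative everywhere, and it is at least $nt\,g$ on $U$.

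Let $u$ minimize $\int_{\s^{n+1}}W^2A(\nabla u,\nabla u)$ subject to $\int\chi Wa\,u=0$ and $\int\chi Wa\,u^2=1$, and let $\tau$ be the minimum. Then $\diver(W^2A\nabla u)=-\tau\chi Wa\,u$. We show that $\tau\geq nt/2-C\alpha$, and for this we may assume $\tau\leq nt/2$. Let $I=\int_UW^2|\nabla u|^2$. Lemma \ref{lem-hardy} gives $\int_Uu^2\leq CI$, and hence $1\leq CI$ and $\int_{\s^{n+1}}W^2|\nabla u|^2\leq CI$.

On $U$, \eqref{eq-divA} gives $\langle A,H\rangle=-\tau\chi a\,u$. Since $W\tr H=\diver(W^2\nabla u)$, Lemma \ref{lem-cordes}(i) yields
$$\int_UW\big((\tr H)^2-|H|^2\big)\leq-2\tau\int_U\chi u\,\diver(W^2\nabla u)\leq(2\tau+C\alpha)I.$$
Outside $U$ we have $\langle A,H\rangle=-W\langle\diver A,\nabla u\rangle$ and $W\leq\delta$. By Lemma \ref{lem-cordes}(ii), the same integral over $\s^{n+1}\setminus U$ is at most $C\delta I$. Lemma \ref{lem-reilly} now gives $ntI\leq(2\tau+C\alpha)I$, as required. Consequently
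$$\int W^2A(\nabla\phi,\nabla\phi)\geq\Big(\frac{nt}2-C\alpha\Big)\inf_c\int\chi Wa\,(\phi-c)^2.$$
Let $\delta\to0$ and then $\alpha\to0$. Finally let $\epsilon\to0$ and let the support of $\rho$ shrink to the identity. Then $A\,\Ha^{n+1}\to\mathbf P$ and $a\,\Ha^{n+1}\to\|\V\|$ weakly, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} W. K. Allard, {\it On the first variation of a varifold}, Ann. of Math. (2) 95 (1972), 417--491.

\bibitem{CO} H. Chen and B. Osting, {\it A spectral zoo of genus-zero free boundary minimal surfaces with many boundary components}, arXiv:2611.31936.

\bibitem{CG} O. Chodosh and M. Gianocca, preprint (2026), as described in the introductions of \cite{PZ} and \cite{CO}.

\bibitem{CW} H. I. Choi and A.-N. Wang, {\it A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. 18 (1983), 559--562.

\bibitem{C} H. O. Cordes, {\it \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956), 278--312.

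\bibitem{FL} A. Fraser and M. Li, {\it Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. 96 (2014), 183--200.

\bibitem{F1} Y. Fujitani, {\it A Steklov eigenvalue estimate for affine connections and its application to substatic triples}, arXiv:2504.07889.

\bibitem{F2} Y. Fujitani, {\it Choi--Wang inequality for affine connections}, arXiv:2507.00385.

\bibitem{GJ} M. Gr\"uter and J. Jost, {\it Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 129--169.

\bibitem{GLZ} Q. Guang, M. Li and X. Zhou, {\it Curvature estimates for stable free boundary minimal hypersurfaces}, J. Reine Angew. Math. 759 (2020), 245--264.

\bibitem{H} J. Hersch, {\it Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

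\bibitem{KM} R. Kusner and P. McGrath, {\it On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, Amer. J. Math. 146 (2024).

\bibitem{LX} J. Li and C. Xia, {\it An integral formula and its applications on sub-static manifolds}, J. Differential Geom. 113 (2019), 493--518.

\bibitem{LM1} V. Lima and A. Menezes, {\it A two-piece property for free boundary minimal surfaces in the ball}, arXiv:1907.04425.

\bibitem{LM2} V. Lima and A. Menezes, {\it A two-piece property for free boundary minimal hypersurfaces in the $(n+1)$-dimensional ball}, arXiv:2110.01139.

\bibitem{NZ} K. Naff and J. J. Zhu, {\it Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.

\bibitem{PZ} D. Parise and J. J. Zhu, {\it Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{QX} G. Qiu and C. Xia, {\it A generalization of Reilly's formula and its applications to a new Heintze--Karcher type inequality}, Int. Math. Res. Not. (2015), no. 17, 7608--7619.

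\bibitem{R} A. Ros, {\it A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. 44 (1995), 841--849.

\bibitem{Int} {\it Some properties of the intersection of free boundary minimal hypersurfaces in Euclidean balls}, arXiv:2109.13007.

\bibitem{YY} P. C. Yang and S.-T. Yau, {\it Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 55--63.

\end{thebibliography}

\end{document}
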